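# Calogero Models with Arbitrary Superconformal Symmetry from Composite Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the real $n$-particle Calogero model, for any $n$ and any positive coupling, to a classical mechanics with $su(1,1|2)$ symmetry, and more generally with $D(2,1;\alpha)$ symmetry for any $\alpha$. No bosonic variables are added. The supercharges are linear in the momenta and are given in closed form. The model is a reduction of a composite system in which one constituent is conformally inverted. The same reduction works for every positive potential of degree $-2$, and it realizes $osp(N|2)$, $su(1,1|m)$, $osp(4^*|2m)$, $G(3)$ and $F(4)$ by generators polynomial in the momenta.

## 1. Introduction

The Calogero model [1] of $n$ particles on a line, with potential

$$V=\sum_{i<j}\frac{g}{(x_i-x_j)^2},\qquad g>0, \tag{1}$$

is a basic example of a conformal many-body system. Its $N=2$ superconformal extension is due to Freedman and Mende [2]. Gibbons and Townsend [3] conjectured that an $su(1,1|2)$ extension describes, at large $n$, the near-horizon region of the extremal Reissner–Nordström black hole.

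Bellucci, Galajinsky and Krivonos [4] built many-body superconformal systems by imposing linear constraints on $\frac{n(n-1)}2+1$ one-particle models. For $N=4$ they obtained a complexified Calogero model and a $D(2,1;\alpha)$-invariant system in three dimensions, whose kinetic term is flat only for $\alpha=\frac12$. Their method did not give the real model (1).

The direct approach uses four fermions per particle and cubic supercharges. It leads to the WDVV equations, coupled to equations for a second prepotential [5–7]. The three-body model was found in this way [7, 8], but no solution giving (1) is known for general $n$. For $su(1,1|m)$ with $m>2$, the root-system ansatz gives only decoupled particles [9].

Later work relaxed the problem in several ways. One can add bosonic spin variables [10–12], and a multiparticle $F(4)$ mechanics was constructed in Ref. [13]. The $D(2,1;\alpha)$ models of Ref. [14] exist for all $n$, but their Calogero potential is a quantum effect with a coupling fixed by $\alpha$ and $n$. One can also allow generators that are not polynomial in the momenta, using the inverse or the square root of the angular Hamiltonian [15, 16].

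The closest result is that of Krivonos, Lechtenfeld and Sutulin [17]. They extended (1) for all $n$ and all even $N$, with $Nn^2$ fermions and supercharges linear in the momenta. The superconformal algebra of their model is $osp(N|2)$ [18, 19]. To our knowledge, for $N>2$ no other superconformal algebra has been realized polynomially on the classical spinless model (1) with arbitrary $n$.

In this paper we realize all of them. Let $\mathfrak g$ be any of the one-dimensional superconformal algebras [20]

$$osp(N|2),\quad su(1,1|m),\quad osp(4^*|2m),\quad D(2,1;\alpha),\quad G(3),\quad F(4), \tag{2}$$

and let $N$ be its number of real Poincaré supercharges. Our result is the following.

*Let $V>0$ be a smooth function of $d$ coordinates, homogeneous of degree $-2$. Then $\mathfrak g$ has a Poisson realization on these coordinates, their momenta and $N(d+1)$ real fermions of positive norm, such that the Hamiltonian reduces to $\frac12p^2+V$ when the fermions vanish. All generators are polynomial in the momenta. For $osp(N|2)$, $D(2,1;\alpha)$ and $su(1,1|2)$ the supercharges are linear in the momenta.*

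Outside the $osp(N|2)$ series, the generators are defined away from certain hyperplanes. For the relative motion in the Calogero model, these hyperplanes can be chosen to avoid the configuration space $x_1>\dots>x_n$. All results are classical.

We borrow two ideas. One is the reduction of a composite system [4]. The other is the dressing of matter variables by a Goldstone fermion, familiar from nonlinear supersymmetry [21, 22]. The new step is to take this fermion from a conformally inverted one-particle model and to impose a nonlinear constraint that commutes with all of $\mathfrak g$.

Sect. 2 explains the reduction in the bosonic case, and Sect. 3 carries it out for a general superconformal algebra. Sect. 4 gives the Calogero models and examines which of their features can be improved. Open questions are listed in Sect. 5.

## 2. The bosonic reduction

Take $d$ free coordinates with $\{x_i,p_j\}=\delta_{ij}$, and one more pair with $\{B,\pi\}=1$ and $B>0$. In the extra constituent, exchange the Hamiltonian with the special conformal generator. The composite system has

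$$H=\tfrac12p^2+\tfrac12B^2,\qquad D=\tfrac12x\cdot p-\tfrac12B\pi,\qquad K=\tfrac12x^2+\tfrac12\pi^2 . \tag{3}$$

These generate $so(1,2)$, and all three commute with

$$\xi_i=Bx_i+\pi p_i . \tag{4}$$

Put $W=\sqrt{2V}$, which has degree $-1$, and impose

$$C_1=\pi=0,\qquad C_2=W(\xi)-1=0 . \tag{5}$$

On this surface $B=W(x)$ and $\{C_1,C_2\}=1/B$. The constraints are therefore second class, with Dirac bracket

$$\{F,G\}_D=\{F,G\}+\frac{\{F,C_1\}\{C_2,G\}-\{F,C_2\}\{C_1,G\}}{\{C_1,C_2\}} . \tag{6}$$

The correction in (6) vanishes if $F$ and $G$ both commute with $C_1$, so $x$ and $p$ remain canonical. It also vanishes if both commute with $C_2$, so the generators keep their algebra. The reduced Hamiltonian is $\frac12p^2+V$.

This argument is unchanged when fermions are present. What has to be found is a superconformal version of the invariants (4).

## 3. The superconformal reduction

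We normalize fermions by $\{\psi_a,\psi_b\}=\delta_{ab}$, with $a,b=1,\dots,N$. They are $e^{i\pi/4}$ times the usual Hermitian fermions with bracket $-i\delta_{ab}$. After the same rescaling of the odd generators, real coefficients below correspond to Hermitian generators. Fermionic derivatives act from the left, and repeated indices are summed.

Each algebra (2) has generators $H,D,K,Q_a,S_a$ and $J_{ab}=-J_{ba}$, with

$$\begin{gathered}
\{D,H\}=H,\qquad \{D,K\}=-K,\qquad \{K,H\}=2D,\\
\{D,Q_a\}=\tfrac12Q_a,\quad \{D,S_a\}=-\tfrac12S_a,\quad \{K,Q_a\}=S_a,\quad \{H,S_a\}=-Q_a,\\
\{Q_a,Q_b\}=2\delta_{ab}H,\quad \{S_a,S_b\}=2\delta_{ab}K,\quad \{S_a,Q_b\}=2\delta_{ab}D+J_{ab},\\
\{J_{ab},Q_c\}=(M_{ab})_{cd}Q_d,\qquad \{J_{ab},S_c\}=(M_{ab})_{cd}S_d .
\end{gathered}\tag{7}$$

The $J_{ab}$ span the R-symmetry algebra and commute with $H,D,K$. The remaining brackets follow from the Jacobi identity. For $su(1,1|2)$ we set the central charge to zero until Sect. 4.3. The $J_{ab}$ then always obey the same linear relations as the matrices $M_{ab}$.

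The Jacobi identity for $S_a,Q_b,Q_c$ reads

$$\{J_{ab},Q_c\}+\{J_{ac},Q_b\}=2\delta_{bc}Q_a-\delta_{ab}Q_c-\delta_{ac}Q_b .$$

Since $(M_{ab})_{cd}$ is antisymmetric in each pair of indices, this gives

$$(M_{ab})_{cd}=\delta_{bc}\delta_{ad}-\delta_{ac}\delta_{bd}+\varphi_{abcd}, \tag{8}$$

with $\varphi$ totally antisymmetric. As $\varphi$ is built from structure constants, it is invariant under the rotations $M_{ab}$. We shall need nothing else about it. The case $\varphi=0$ is $osp(N|2)$.

### 3.1 The constituents

Define

$$\Phi=\tfrac1{24}\varphi_{abcd}\psi_a\psi_b\psi_c\psi_d,\qquad \Phi_a=\partial_a\Phi,\qquad j_{ab}=\psi_a\psi_b-\partial_b\Phi_a=-\tfrac12(M_{ab})_{cd}\psi_c\psi_d . \tag{9}$$

Then $\{j_{ab},\psi_c\}=(M_{ab})_{cd}\psi_d$, and the invariance of $\varphi$ gives

$$(M_{ab})_{ed}\,\psi_d\,\partial_e\Phi_c=(M_{ab})_{cd}\,\Phi_d .$$

Multiplying from the left by $\psi_b$ and summing over $b$, we get

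$$-3\psi_a\Phi_c-2\{\Phi_a,\Phi_c\}=\psi_c\Phi_a-4\delta_{ac}\Phi+\varphi_{abcd}\psi_b\Phi_d .$$

The part symmetric in $a,c$ is

$$\psi_a\Phi_c+\psi_c\Phi_a+\{\Phi_a,\Phi_c\}=2\delta_{ac}\Phi . \tag{10}$$

It follows that (7) has the one-particle realization

$$\begin{gathered}
H=\frac{p^2}2+\frac{\Phi}{x^2},\qquad D=\frac{xp}2,\qquad K=\frac{x^2}2,\\
Q_a=p\psi_a+\frac{\Phi_a}{x},\qquad S_a=x\psi_a,\qquad J_{ab}=j_{ab}.
\end{gathered}\tag{11}$$

Indeed, $\{Q_a,Q_c\}=2\delta_{ac}H$ is Eq. (10), and the other brackets are immediate. Such one-particle models are known [15, 23, 24]. The notation (9) only serves to treat them together.

Our first constituent, which we call the *seed*, is any realization of (7) on variables $x_i,p_i,\psi_{ia}$, $i=1,\dots,d$, of the form

$$\begin{gathered}
Q^0_a=p\cdot\psi_a+(\text{cubic in }\psi),\qquad H^0=\tfrac12p^2+(\text{quartic in }\psi),\\
D^0=\tfrac12x\cdot p,\qquad K^0=\tfrac12x^2,\qquad S^0_a=x\cdot\psi_a,\qquad J^0_{ab}=\sum_ij_{ab}(\psi_i).
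\end{gathered}\tag{12}$$

The unspecified coefficients depend only on $x$. The seed has no bosonic potential. A seed always exists, since a sum of $d$ copies of (11) is one.

The substitution $H\leftrightarrow K$, $D\to-D$, $Q\to S$, $S\to-Q$ preserves (7). Applying it to one more copy of (11), with variables $B,\pi,\chi_a$, gives the second constituent:

$$\begin{gathered}
H'=\frac{B^2}2,\qquad D'=-\frac{B\pi}2,\qquad K'=\frac{\pi^2}2+\frac{\Phi(\chi)}{B^2},\\
Q'_a=B\chi_a,\qquad S'_a=-\pi\chi_a-\frac{\Phi_a(\chi)}{B},\qquad J'_{ab}=j_{ab}(\chi).
\end{gathered}\tag{13}$$

The generators of the composite system are the sums of (12) and (13).

### 3.2 The invariants

Write $h=\{H^0,\cdot\,\}$ and $q_a=\{Q^0_a,\cdot\,\}$, so that $q_aq_b+q_bq_a=2\delta_{ab}h$ and $[h,q_a]=0$. Set

$$\tau=-\frac{\pi}{B},\qquad \theta_a=\frac{\chi_a}{B},\qquad X_i=e^{\tau h-\theta_aq_a}x_i,\qquad \xi_i=BX_i . \tag{14}$$

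The exponential is a polynomial in $\theta$ and a formal power series in $\tau$. Convergence plays no role, because the Dirac bracket at $\pi=0$ involves only terms up to first order in $\tau$. We now show that $\xi_i$ commutes with every generator of the composite system.

In terms of $B,\tau,\theta$ and the seed variables,

$$\{H,\cdot\,\}=h-\partial_\tau,\qquad \{Q_a,\cdot\,\}=q_a+\partial_{\theta_a}-\theta_a\partial_\tau . \tag{15}$$

Let $A=\theta_aq_a$. Then $[\partial_{\theta_a},A]=q_a$ and $[A,q_a]=2\theta_ah$, and the last operator commutes with $A$. Hence

$$[\partial_{\theta_a},e^{-A}]=-\int_0^1e^{-sA}q_a\,e^{-(1-s)A}\,ds=(\theta_ah-q_a)\,e^{-A}.$$

Together with $\partial_\tau X_i=hX_i$, this gives $\{H,X_i\}=\{Q_a,X_i\}=0$. Since $B$ also commutes with $H$ and $Q_a$, so does $\xi_i$.

Under $\{D,\cdot\,\}$, the quantities $\tau,\theta_a,x_i,B$ have weights $-1,-\frac12,-\frac12,\frac12$, while $h$ and $q_a$ raise the weight by $1$ and $\frac12$. Thus $\{D,\xi_i\}=0$. The generators $J_{ab}$ rotate $\theta_a$ and $q_a$ by the same antisymmetric matrices and leave $x_i,\tau,B$ fixed. Thus $\{J_{ab},\xi_i\}=0$.

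Now let $Y=\{S_a,\xi_i\}$. The Jacobi identity and the invariances just proved give $\{H,Y\}=\{Q_b,Y\}=0$. By (15) this means

$$\partial_\tau Y=hY,\qquad \partial_{\theta_b}Y=(\theta_bh-q_b)Y .$$

These equations determine all Taylor coefficients of $Y$ in $\tau$ and $\theta$, linearly, from its value at $\tau=\theta=0$. That value is zero. The seed contributes $B\{S^0_a,x_i\}=0$. The second constituent contributes nothing, because $S'_a$ is at least quadratic in $\pi,\chi$, so all its first derivatives vanish there.

Hence $Y=0$. Finally, $K=\frac12\{S_1,S_1\}$ also commutes with $\xi_i$.

### 3.3 The reduced system

Impose the constraints (5), with $\xi_i$ given by (14). Introduce the even derivation

$$\Delta=-\chi_a\{Q^0_a,\cdot\,\},\qquad \Delta x_i=\chi_a\psi_{ia},\qquad \Delta^{N+1}=0 . \tag{16}$$

It acts only on the seed variables. Since it is a derivation, $f(e^{s\Delta}x)=e^{s\Delta}f(x)$ for any smooth $f$. Using $W(\xi)=W(X)/B$, we can write the second constraint at $\pi=0$ as

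$$B=\sum_{k=0}^N\frac{\Delta^kW}{k!\,B^k}. \tag{17}$$

Iteration starting from $B=W$ gives the unique solution after finitely many steps. The bracket $\{C_1,C_2\}$ equals $1/W$ up to nilpotent terms, so it is invertible.

The argument of Sect. 2 now applies. The variables $x,p,\psi,\chi$ commute with $C_1$ and so remain canonical. The generators commute with $C_2$ and so keep their algebra. Therefore

$$\begin{gathered}
H=H^0+\tfrac12B^2,\qquad D=\tfrac12x\cdot p,\qquad K=\tfrac12x^2+B^{-2}\Phi(\chi),\\
Q_a=Q^0_a+B\chi_a,\qquad S_a=x\cdot\psi_a-B^{-1}\Phi_a(\chi),\qquad J_{ab}=J^0_{ab}+j_{ab}(\chi)
\end{gathered}\tag{18}$$

obey (7) under the canonical bracket, where $B$ is the solution of (17). When the fermions vanish, $H=\frac12p^2+V$.

Equation (17) can be solved in closed form. Put $w(s)=e^{s\Delta}W$. Then $s=1/B$ solves $s=z/w(s)$ at $z=1$, and $B=w(s)$. By Lagrange inversion, the coefficient of $z^k$ in $w(s(z))^r$, for $k\ge1$, is

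$$\frac1k\,[s^{k-1}]\,(w^r)'\,w^{-k}=\frac r{r-k}\,[s^k]\,w^{r-k}.$$

This has degree $k$ in $\chi$, so the series terminates and we may set $z=1$. For $r\neq0$ we obtain

$$B^r=\sum_{k=0}^N\frac r{k!}\,\Delta^k\,\frac{W^{r-k}}{r-k}, \tag{19}$$

where $W^{r-k}/(r-k)$ is read as $\log W$ when $k=r$.

It remains to count powers of the momenta. Give $x,\psi,p$ the degrees $0,1,2$. By (12), each $q_a$ raises the degree by one. Hence $\Delta^kf(x)$ is a polynomial of degree at most $\lfloor k/2\rfloor$ in $p$. Only terms with $k\le N-1$ survive in $B\chi_a$. So $B\chi_a$ has degree at most $\lfloor (N-1)/2\rfloor$ in the momenta, and $B^2$ has degree at most $\lfloor N/2\rfloor$.

For $N\le4$, the supercharges are therefore linear in the momenta and the Hamiltonian is quadratic. For $\varphi=0$ and a free seed, $\Delta^2x_i=0$, so $B$ contains no momenta for any $N$. This proves the statement made in the Introduction.

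## 4. Calogero models with extended superconformal symmetry

### 4.1 The $osp(N|2)$ series

With the free seed $Q^0_a=p\cdot\psi_a$, the invariants are $\xi_i=Bx_i+\pi p_i+\sigma_i$, where $\sigma_i=\chi_a\psi_{ia}$. The reduced system is

$$Q_a=p\cdot\psi_a+B\chi_a,\qquad H=\tfrac12(p^2+B^2),\qquad B=W\!\left(x+\frac{\sigma}{B}\right). \tag{20}$$

Its supersymmetry can be checked independently of Sect. 3. For any function $B(x,\sigma)$,

$$\{Q_a,Q_b\}=\delta_{ab}(p^2+B^2)+(\psi_{ia}\chi_b+\psi_{ib}\chi_a)\left(B\frac{\partial B}{\partial\sigma_i}-\frac{\partial B}{\partial x_i}\right).$$

The vanishing of the last factor is the Hopf equation, and (20) is its solution by characteristics.

For the potential (1) we obtain a translation- and permutation-invariant $osp(N|2)$ Calogero model for every $N$. It has $N(n+1)$ fermions, compared with $Nn^2$ in Ref. [17].

The check above does not use the homogeneity of $W$. Hence (20) gives $N$-extended Poincaré supersymmetry for any positive potential. This includes the repulsive trigonometric, hyperbolic and elliptic Calogero models, after a constant shift of $V$ where needed.

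### 4.2 The algebras $D(2,1;\alpha)$ and $su(1,1|2)$

For $N=4$ we have

$$\varphi_{abcd}=\lambda\,\epsilon_{abcd},\qquad \Phi(\psi)=\lambda\,\psi_1\psi_2\psi_3\psi_4,\qquad \lambda=1+2\alpha .$$

The self-dual and anti-self-dual parts of $\psi_a\psi_b$ enter $j_{ab}$ with coefficients $-2\alpha$ and $2(1+\alpha)$, which identifies the algebra as $D(2,1;\alpha)$. At $\alpha=0$ or $-1$, one $su(2)$ drops out of (7), leaving $su(1,1|2)$.

We consider the relative motion, so that $x,p,\psi_a$ lie in the hyperplane of $\mathbb R^n$ where the components sum to zero. Let $\beta$ and $\gamma$ run over the roots $e_i-e_j$, $i<j$, and write $x^\beta=\beta\cdot x$ and $\psi^\beta_a=\beta\cdot\psi_a$. As the seed we use the known root-system solution of the WDVV equations [5, 7, 14]:

$$Q^0_a=p\cdot\psi_a+\frac1n\sum_\beta\frac{\Phi_a(\psi^\beta)}{x^\beta},\qquad H^0=\frac{p^2}2+\frac1n\sum_\beta\frac{\Phi(\psi^\beta)}{(x^\beta)^2}. \tag{21}$$

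Let us verify it in our conventions. On the hyperplane, $\sum_\beta\beta\otimes\beta$ is $n$ times the identity. This gives $\{S^0_a,Q^0_b\}=2\delta_{ab}D^0+J^0_{ab}$. Next, using $\psi_a\Phi_b=\delta_{ab}\Phi$ and contracting two $\epsilon$-tensors, we find

$$\{Q^0_a,Q^0_b\}-2\delta_{ab}H^0=\frac{\lambda^2}{2n^2}\sum_{\beta,\gamma}\frac{\beta\cdot\gamma}{x^\beta x^\gamma}\left(\psi^\beta_a\psi^\gamma_b+\psi^\beta_b\psi^\gamma_a-\delta_{ab}\,\psi^\beta_c\psi^\gamma_c\right)\psi^\beta_e\psi^\gamma_e .$$

The fermionic factor is a quadratic function of $\beta\wedge\gamma$. Terms with $\beta=\gamma$ therefore vanish, as do those with $\beta\cdot\gamma=0$. The other terms group according to triples of particles.

Each term is even in each root, so the three roots of a triple can be oriented to give $\beta_1+\beta_2+\beta_3=0$. All pairs in the triple then have the same scalar product and the same fermionic factor. Their sum vanishes because

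$$\frac1{x^{\beta_1}x^{\beta_2}}+\frac1{x^{\beta_2}x^{\beta_3}}+\frac1{x^{\beta_3}x^{\beta_1}}=0 .$$

The brackets $\{K^0,Q^0_a\}$ and $\{S^0_a,S^0_b\}$ are immediate. The others follow from homogeneity, R-covariance and the Jacobi identity.

Now take $W^2=2V=\sum_{i<j}2g/(x_i-x_j)^2$, and define $\Delta$ by (16) and (21). Equations (18) and (19) give

$$\begin{aligned}
Q_a&=Q^0_a+\chi_a\left(W+\Delta\log W-\tfrac12\Delta^2W^{-1}-\tfrac1{12}\Delta^3W^{-2}\right),\\
H&=H^0+\sum_{i<j}\frac g{(x_i-x_j)^2}+\Delta W+\tfrac12\Delta^2\log W-\tfrac16\Delta^3W^{-1}-\tfrac1{48}\Delta^4W^{-2},\\
S_a&=x\cdot\psi_a-\Phi_a(\chi)\left(W^{-1}+\tfrac12\Delta W^{-2}\right),\\
K&=\tfrac12x^2+\Phi(\chi)\,W^{-2},
\end{aligned}\tag{22}$$

with $D$ and $J_{ab}$ as in (18).

This is a $D(2,1;\alpha)$ extension of the real Calogero model for all $n$, $\alpha$ and $g>0$. For $\lambda=\pm1$ it is an $su(1,1|2)$ extension. It is permutation invariant, with $\chi_a$ inert, and is regular away from collisions. The relative motion carries $4n$ real fermions.

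The model lies outside the ansatz of Refs. [5–7] in two respects. The potential enters the supercharges through the four extra fermions $\chi_a$, and the supercharges contain terms of fifth and seventh order in the fermions. This is why the equations for the second prepotential do not arise.

### 4.3 The remaining algebras

For $su(1,1|m)$, $osp(4^*|2m)$, $G(3)$ and $F(4)$, we take as the seed $n-1$ copies of (11), one for each Jacobi coordinate

$$y_k=\frac{x_1+\dots+x_k-k\,x_{k+1}}{\sqrt{k(k+1)}},\qquad k=1,\dots,n-1 .$$

These are orthonormal coordinates for the relative motion, and all of them are positive when $x_1>\dots>x_n$. The generators (18) are therefore regular throughout this region, which the repulsive particles never leave. Other orderings are covered by relabelling the particles.

Thus the Calogero model with any of the symmetries (2) is a reduction of $n$ copies of one-particle mechanics, one of them inverted. For $G(3)$, $F(4)$, $su(1,1|4)$ and $osp(4^*|4)$, the supercharges are at most cubic in the momenta.

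This seed also allows a nonzero central charge in $su(1,1|2)$. For $y_1$, use the centrally extended mechanics of Ref. [23], whose potential is $\mu^2/(2y_1^2)$, with $0<\mu^2<g$. Then take $W^2=2V-\mu^2/y_1^2$, which is positive. The seed acquires constants in $J^0_{ab}$ and a term linear in $\psi$ in $Q^0_a$. Neither affects the proof of invariance in Sect. 3.2 or the bounds on degrees in Sect. 3.3.

### 4.4 Limits on further improvement

*The sign of the potential.* Consider any realization with fermions $\eta_A$, $A=1,\dots,\nu$, obeying $\{\eta_A,\eta_B\}=\delta_{AB}$. At $\eta=0$ one has $2H=\sum_A(\partial Q_1/\partial\eta_A)^2$. Hence $V\ge0$ is necessary, and we have shown that $V>0$ is sufficient.

*The number of fermions.* Suppose that $H=\frac12p^2+V$ at $\eta=0$, with $V>0$, and that, as in (18),

$$Q_a=\big(p_i\,e^i_{aA}(x)+u_{aA}(x)\big)\eta_A+O(\eta^3),\qquad J_{ab}=\tfrac12L_{ab}^{AB}(x)\,\eta_A\eta_B+O(\eta^4).$$

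Regard $e^1,\dots,e^d,u$ as linear maps $\mathbb R^N\to\mathbb R^\nu$. The trace of $\{Q_a,Q_b\}=2\delta_{ab}H$ at $\eta=0$ shows that these maps are nonzero and mutually orthogonal in the trace inner product. They are therefore linearly independent.

The $\{J,J\}$ brackets at order $\eta^2$ make $\mathbb R^\nu$ an orthogonal representation of the R-symmetry. The $\{J,Q\}$ brackets at order $\eta$ show that each of the $d+1$ maps is an intertwiner. If the R-symmetry acts irreducibly on $\mathbb C^N$, Schur's lemma gives

$$\nu\ge N(d+1).$$

Our models thus have the smallest number of fermions in this class for $osp(N|2)$ with $N\ge3$, $osp(4^*|2m)$, $G(3)$, $F(4)$, and $D(2,1;\alpha)$ with $\alpha\neq0,-1$. We make no such claim for $su(1,1|m)$.

*The centre of mass.* In Sects. 4.2 and 4.3, the centre of mass can be restored as a decoupled copy of (11). Its bosonic Hamiltonian is free, but for $\varphi\ne0$ its fermionic terms are singular at the origin and break translation invariance. This breaking cannot be avoided if the total momentum $P\neq0$ has its usual brackets

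$$\{D,P\}=\tfrac12P,\qquad \{J_{ab},P\}=0,\qquad \{K,\{K,P\}\}=0 .$$

To see this, suppose that $\{Q_a,P\}=0$, and put $\Psi_a=\{S_a,P\}$. Then

$$\{Q_b,\Psi_a\}=\delta_{ab}P,\qquad \{H,\Psi_a\}=\{D,\Psi_a\}=0,\qquad \{K,\{K,\Psi_a\}\}=0 .$$

Bracketing the last relation with $H$ gives $\{K,\Psi_a\}=0$. For fixed $a\neq b$, let $T=\{S_a,\Psi_b\}$. With no sum over $a$, Eqs. (7) and (8) give

$$\{S_a,T\}=\{K,\Psi_b\}=0,\qquad \{Q_c,T\}=\varphi_{acbd}\Psi_d .$$

Thus $T$ commutes with $S_a$ and $Q_a$, and hence with $D$. But $T$ has weight $-\frac12$, so $T=0$. Then $\varphi_{acbd}\Psi_d=0$, and one more bracket with $Q$ gives $\varphi=0$.

## 5. Concluding remarks

One inverted copy of one-particle mechanics, together with two constraints, adds any positive potential of degree $-2$ to a superconformal seed without changing its symmetry algebra. In particular, the real Calogero model has an $su(1,1|2)$ extension for every $n$, with supercharges linear in the momenta. Unequal masses and couplings, other root systems and inverse-square potentials in higher dimensions are covered by the same formulae.

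The construction has a price. The bosonic potential is pairwise, but the couplings to $\chi_a$ in general are not. They also contain negative powers of $W$, so the limit $g\to0$ is singular.

We have not quantized these models. The higher fermionic terms make operator ordering a real problem, which must be solved before the proposal of Ref. [3] can be tested on (22). It also remains to be seen whether the higher Calogero integrals have polynomial extensions in these models, and whether an off-shell superfield formulation exists.
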